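\documentclass[aps,prd,onecolumn,amsmath,amssymb,nofootinbib]{revtex4}
\usepackage{amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\newcommand{\C}{\mathcal{C}}
\newcommand{\Z}{\mathcal{Z}}

\begin{document}

\title{Deep ReLU Networks are Exactly the Semi-classical Limits of\\
Layered Topological Quantum Neural Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Marcian\`o et al.\ proposed that Deep Neural Networks (DNN) arise from Topological Quantum Neural Networks (TQNN) at large spin, and derived an analogue of the perceptron. We prove that: (1) For the unitary SU$_q(2)$ state sum with $0<q<1$, the large-spin limits of layered TQNN are exactly the ReLU networks with rational weights, of any depth, with an optimal error inversely proportional to the spin; (2) A network with $W$ weights of $\beta$ bits is stored entirely in a 2-complex of size $O(W(\beta+\log W))$, and this order is optimal; (3) Every such network is also a limit of the SU$(2)$ heat-kernel model of the original proposal, with exponentially small failure probability. We also bound the generalization gap of a TQNN by the size of its 2-complex.
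\end{abstract}

\maketitle

\section{Introduction}

DNN can fit random labels, and yet they generalize on natural data \cite{zhang}. To approach this puzzle, Marcian\`o et al.\ \cite{source} introduced TQNN, in which data are spin-networks and the classifier is the amplitude of a Topological Quantum Field Theory (TQFT) on a 2-complex. Their central claim is that DNN are recovered in the semi-classical limit. They support it by computing a Gaussian overlap that resembles a perceptron, and they appeal to functoriality for the multilayer case. The sequel \cite{sequel} also works out the perceptron. Later articles evaluate TQNN amplitudes \cite{hex} and show that TQNN support universal quantum computation \cite{uqc}. Universality allows a digital simulation of a DNN, but it does not identify the limit at large spin. To our knowledge, no derivation of a network with hidden layers from that limit has been given.

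DNN have been obtained from other physical models. Bondesan and Welling \cite{BW} embed them in quantum-optical circuits whose Hamiltonians are designed to produce the activation function. Li \cite{Li} recovers arbitrary ReLU networks at zero temperature in an ensemble of post-selected circuits. In both cases the weights are continuous parameters of the gates. A topological state sum has a single fixed vertex amplitude, so the weights, the architecture and the nonlinearity must all come from the way copies of that vertex are glued.

We show that gluing suffices. Theorem~\ref{th:limit} computes the limit of every layered SU$_q(2)$ TQNN and finds one ReLU neuron per vertex. Theorem~\ref{th:univ} realizes every ReLU network with integer weights in this way, by a unitary evolution without post-selection. Theorem~\ref{th:size} shows that the construction has optimal size, and Theorem~\ref{th:heat} carries it over to the SU$(2)$ model of \cite{source}.

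\section{Motivations and theoretical background}

Two obstacles separate the calculation of \cite{source} from a deep network. First, the squared modulus of the perceptron amplitude found there is a product of functions of one input each. Such a product satisfies $p(0,1)p(1,0)=p(0,0)p(1,1)$, so no threshold on it computes the parity of two bits. Second, a bare SU$(2)$ vertex need not act deterministically on large spins. If four spins $K$, coupled in pairs to zero, are recoupled, the new intermediate spin $f\in\{0,\dots,2K\}$ has probability $(2f+1)/(2K+1)^2$. Thus $f/K$ does not concentrate.

The TQNN literature contains two modifications of the bare vertex: the quantum group deformation \cite{source,hex} and heat-kernel face weights \cite{source}. We will see that either one removes both obstacles.

Several of our tools are known. Recoupling moves were treated as quantum gates in \cite{MR}. Frohman and Kania-Bartoszy\'nska \cite{FKB} estimated the quantum $6j$-symbol at real $q$, and our Lemma~\ref{lem:6j} is a form of their estimate. Costantino and Martelli \cite{CM} used it to construct representations of mapping class groups which, at $q=0$, reduce to the tropical Ptolemy rule (\ref{ptolemy}); see \cite{HK} for the counterpart in crystals. The reflection (\ref{reflect}) is a piecewise-linear Bender--Knuth involution \cite{KB}. The relation between ReLU networks and tropical algebra is developed in \cite{ZNL}. What we add is the control of the full coherent sum at large spin and fixed $q$, and the construction of a programmable neural network from recoupling moves alone.

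\section{Layered Topological Quantum Neural Networks}\label{sec:tqnn}

Let $\Gamma$ be a trivalent graph with $E$ links, where loops and multiple links are allowed. We colour the links by integer spins $j_l\ge0$. A colouring is \emph{admissible} if the triangle inequalities hold at every node. The admissible colourings label an orthonormal basis $|j\rangle$ of spin-network states.

Consider a link of spin $e$ with distinct end nodes, which meets spins $a,b$ at one end and $c,d$ at the other. We denote this configuration by $(a,b\,|\,c,d)$. A \emph{move} replaces it by $(a,d\,|\,b,c)$, and the link acquires a new spin $f$ with amplitude
\begin{equation}\label{U}
U_{fe}=(-1)^{a+b+c+d+e+f}\sqrt{[2e+1][2f+1]}\,
\begin{Bmatrix}a&b&e\\ c&d&f\end{Bmatrix}_q ,
\qquad [k]=\frac{q^k-q^{-k}}{q-q^{-1}} .
\end{equation}
Exchanging $c$ and $d$ gives the other move on the same link. The $6j$-symbol is recalled in the Appendix. For $0<q\le1$ the matrix $U$, indexed by the admissible values of $e$ and $f$, is real orthogonal and satisfies the pentagon identity \cite{KR}.

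A \emph{layer} is a set of moves on links that have no node in common. A sequence of $D$ layers, with $N$ moves in total, sweeps out a \emph{layered 2-complex} $\C$ with $N$ vertices. We associate two amplitudes to it.
\begin{itemize}
\item \textbf{The topological model} ($0<q<1$). The operator $\Z_\C$ is the product of the matrices (\ref{U}). Its entries are state sums of Turaev--Viro form \cite{TV}, with a $6j$-symbol at each vertex and a quantum dimension on each internal face. All the sums are finite. The operator is unitary, is functorial under gluing, and is unchanged by the pentagon (2--3) move and by cancelling a move against its inverse.
\item \textbf{The heat-kernel model} ($q=1$). The face created by the $k$-th move carries the further factor $e^{-t_kf(f+1)/2}$, with $t_k>0$. This is SU$(2)$ BF theory with the face weights of the classification step of \cite{source}, its SL$(2,\mathbb C)$ labels being set to the identity. Here $\Z_\C$ is not unitary, and we normalize the output state.
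\end{itemize}
As in \cite{source}, the bulk is a 2-complex. We do not require it to be dual to a triangulated manifold.

\section{Associating spin-networks to data}

The data are vectors $x\in[0,1]^n$, such as the grey levels of an image. An \emph{encoding} consists of integers $k_l\ge0$ and distinct links $l_1,\dots,l_n$. At the integer scale $\lambda\ge1$, which plays the role of $1/\hbar$, the input colouring is
\begin{equation}\label{enc}
j_{l_i}=\lambda k_{l_i}+\lfloor\lambda x_i\rfloor ,\qquad
j_l=\lambda k_l\quad\text{on the other links}.
\end{equation}
We require it to be admissible for all $x$ and $\lambda$. Adding the data to a large background spin is also the prescription of \cite{source} for the perceptron. We write $x^\lambda=\lfloor\lambda x\rfloor/\lambda$.

We choose two links of the final graph and a positive integer $G$, the \emph{gain}. In the state $\Z_\C|j\rangle$ we measure the spins $j_+$ and $j_-$ of these links, and return
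\begin{equation}
Y_\lambda(x)=\frac{j_+-j_-}{G\lambda}.
\end{equation}
A function $F$ is the \emph{semi-classical limit} of the TQNN if $Y_\lambda(x)\to F(x)$ in probability, uniformly in $x$.

On the classical side, let $u^+=\max(u,0)$. A ReLU network of depth $L$ is a composition of $L$ affine maps with scalar output, in which $u\mapsto u^+$ is applied to every coordinate between consecutive maps. We denote by $\mathcal N(n,L,W,\beta)$ the networks on $[0,1]^n$ of depth $L$ with at most $W$ non-zero weights and biases, all of them integers of modulus at most $2^\beta$. We assume $W\ge\max(n,L,2)$ and $\beta\ge1$. The constants in $O(\cdot)$ and $\Omega(\cdot)$ are absolute.

\section{The semi-classical limit}

\subsection{From 2-complexes to deep networks}

To the move (\ref{U}) we associate the classical rule
\begin{equation}\label{ptolemy}
f=\max(a+c,\,b+d)-e=(a+c-b-d)^++b+d-e .
\end{equation}
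Let $\Phi_\C:\mathbb R^E\to\mathbb R^E$ be the composition of these rules along $\C$. It is a network of $N$ ReLU neurons in $D$ hidden layers, with integer weights and skip connections. The skip connections can be removed through $u=u^+-(-u)^+$.

\begin{lemma}[cf.\ \cite{FKB,CM}]\label{lem:6j}
For $0<q<1$ there is a constant $C_q$ such that, for all admissible spins,
\[
|U_{fe}|\le C_q\,q^{|s|},\qquad s=e+f-\max(a+c,b+d).
\]
\end{lemma}

A proof is included in the Appendix. The constant does not depend on the spins, and this allows us to control the whole sum over histories. Below, $\|\cdot\|_\infty$ is the maximum norm on colourings.

\begin{theorem}\label{th:limit}
Let $0<q<1$, and let $\C$ have $N$ vertices and $D$ layers. For every colouring $j$ and every unit vector $\psi$, the colouring $j'$ measured in $\Z_\C\psi$ satisfies
\begin{equation}\label{tail}
\Pr\big(\|j'-\Phi_\C(j)\|_\infty\ge R\big)\le
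A_q^{2N}\,q^{R/3^D}\sum_i|\psi(i)|^2q^{-\|i-j\|_\infty},
\qquad A_q=C_q\frac{1+\sqrt q}{1-\sqrt q}.
\end{equation}
In particular, every layered TQNN has a semi-classical limit $F$, which is a ReLU network with rational weights. For every $x$ and $\lambda$, with probability at least $1-\delta$,
\begin{equation}\label{rate}
|Y_\lambda(x)-F(x^\lambda)|\le c_q\,\frac{3^D\,(N+\log(1/\delta))}{G\lambda},
\end{equation}
where $c_q$ depends only on $q$.
\end{theorem}

\begin{proof}
Let $\Z_k$ and $\Phi_k$ be the operator and the classical map of layer $k$, and let $N_k$ be its number of moves. Put
\[
\epsilon_k(i)=\|i-\Phi_k\circ\cdots\circ\Phi_1(j)\|_\infty ,\qquad
w_k(i)=q^{-\epsilon_k(i)/(2\cdot3^k)},
\]
with $\epsilon_0(i)=\|i-j\|_\infty$, and regard $w_k$ as a diagonal operator.

Suppose that $\langle i'|\Z_k|i\rangle\neq0$, and let $s_1,\dots,s_{N_k}$ be the numbers $s$ of Lemma~\ref{lem:6j} for the moves of the layer. The map $\Phi_k$ is 3-Lipschitz, so $\epsilon_k(i')\le3\epsilon_{k-1}(i)+\sum_\nu|s_\nu|$. Hence
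\[
\big|\langle i'|w_k\Z_kw_{k-1}^{-1}|i\rangle\big|\le\prod_{\nu=1}^{N_k}C_q\,q^{|s_\nu|/2}.
\]
The layer does not change the spins $a,b,c,d$ around any of its moves. Therefore the integers $s_\nu$, together with either one of $i$ and $i'$, determine the other. All absolute row sums and column sums are then at most $A_q^{N_k}$, and by Schur's test so is the operator norm. Multiplying over the layers gives $\|w_D\Z_\C\psi\|\le A_q^N\|w_0\psi\|$. Markov's inequality yields (\ref{tail}).

Now take $\psi=|j\rangle$ with $j$ as in (\ref{enc}), so that the sum in (\ref{tail}) equals $1$. Viewing $x$ as a vector supported on $l_1,\dots,l_n$, we have $j=\lambda(k+x^\lambda)$. Since $\Phi_\C$ is positively homogeneous, (\ref{rate}) holds with
\begin{equation}\label{F}
F(x)=\frac{\Phi_\C(k+x)_+-\Phi_\C(k+x)_-}{G},
\end{equation}
where the subscripts denote the two output links. Finally, $F$ is Lipschitz and $\|x-x^\lambda\|_\infty\le1/\lambda$.
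\end{proof}

The order $1/\lambda$ cannot be improved for any non-constant $F$. Indeed $Y_\lambda$ takes values in $(G\lambda)^{-1}\mathbb Z$, and for large $\lambda$ the range of $F$ contains a midpoint of this lattice. By (\ref{tail}), the same limit is obtained from any wave packet supported within distance $o(\lambda)$ of $j$, whatever its phases.

\subsection{From deep networks to 2-complexes}\label{sec:univ}

The networks $\Phi_\C$ look very special. Their neurons all have the same weights, they are invertible, and each neuron reads only adjacent links. Nevertheless they are universal.

\begin{theorem}\label{th:univ}
For all $n,L,W,\beta$ there are a graph $\Gamma$ with $E=O(W(\beta+\log W))$ links, an encoding with $k_l\le2^{O(L(\beta+\log W))}$, two output links and a gain, with the following property. For every $F\in\mathcal N(n,L,W,\beta)$ there is a layered 2-complex from $\Gamma$ to $\Gamma$ with
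\[
N=O(W(\beta+\log W)),\qquad D=O(L(\beta+\log^2W)),
\]
whose semi-classical limit is $F$ for every $0<q<1$.
\end{theorem}

The boundary data do not depend on $F$, so the bulk stores both the weights and the architecture.

\begin{corollary}\label{cor}
For $0<q<1$, a function on $[0,1]^n$ is the semi-classical limit of a layered TQNN if and only if it is computed by a ReLU network with rational weights and biases.
\end{corollary}

One direction of the corollary is Theorem~\ref{th:limit}. For the other, let $Q$ be a common denominator of the parameters. Multiply all weights by $Q$ and the biases of layer $\ell$ by $Q^\ell$. This gives an integer network computing $Q^LF$, and the factor $Q^L$ is absorbed in the gain.

We prove Theorem~\ref{th:univ} in four steps. By (\ref{F}) it is enough to work with the classical rule (\ref{ptolemy}).

\medskip\noindent\textbf{1. Reflect.}
Perform on one link the three moves
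\[
(a,b\,|\,c,d)\to(a,d\,|\,b,c)\to(a,c\,|\,b,d)\to(a,b\,|\,c,d).
\]
They restore the graph, and they replace $e$ by
\[
\max(a+c,b+d)+\max(a+d,b+c)-\max(a+b,c+d)-e .
\]
The first two terms add up to $a+b+c+d+\max(|a-b|,|c-d|)$. The resulting \emph{update} is therefore
\begin{equation}\label{reflect}
e\ \longmapsto\ \min(a+b,c+d)+\max(|a-b|,|c-d|)-e .
\end{equation}
From now on the graph is fixed, and each link is updated at most once. Updated links are directed, and we list first the pair $(a,b)$ at the upstream end.

Let $M=\mu\lambda$, where the integer $\mu$ is chosen in Step 4. A \emph{leg} is a link that is never updated and ends on a loop of spin $6M$. A \emph{chain} is a path with a leg at each interior node. Every link has initial spin $6M$ unless we say otherwise. A node is \emph{blank} if its three links have initial spin $6M$.

The rule (\ref{reflect}) commutes with adding a constant to all spins. In Steps 1 and 2 we therefore record each spin by its offset from $6M$. For a link of offset $e=0$, two cases will be used repeatedly:
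\begin{align}
(u,0\,|\,v,0)&:\quad e\mapsto\min(u,v)+\max(|u|,|v|)=(u+v)^+, \label{I}\\
(a,b\,|\,2M,2M)&:\quad e\mapsto 2\max(a,b)\qquad\text{if }a+b\le4M. \label{II}
\end{align}

\medskip\noindent\textbf{2. Build the gates.}
A gate is a piece of graph with in-links and out-links, all of initial spin $6M$. A \emph{wire} joins an out-link to an in-link through a positive even number of blank nodes. The third link at each of these nodes is never updated. Signals are integers in $[0,M/100]$.

Suppose that an out-link holds the signal $u$, and update the interior links of its wire in order. By (\ref{I}) each of them receives $u$. An in-link thus has upstream pair $(u,0)$ when it is updated, and an out-link has downstream pair $(0,0)$.

We use one auxiliary piece. The \emph{amplifier} is a chain of three links with initial offsets $0,2M,0$, whose two legs have offsets $2M$ and $M$. Suppose that it starts at a node whose other links hold $a,b$, with $w=2\max(a,b)\in[0,M]$, and that it ends at a blank node. Its links see, in turn, $(a,b\,|\,2M,2M)$, $(w,2M\,|\,0,M)$ and $(M-w,M\,|\,0,0)$. They receive $w$, $M-w$ and $w$. The last link serves as an out-link.

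The gates are the following. Their links are updated in the order in which they are mentioned.
\begin{itemize}
\item \textbf{Source} of $u$. An out-link starts at a node with two legs of offsets $u$ and $0$. It receives $u$.
\item \textbf{Readout}. An in-link ends at a node with two legs of offset $0$. It receives the incoming signal.
\item \textbf{Fork}, $u\mapsto(u,2u)$. The in-link, an out-link and an amplifier meet at a node. By (\ref{I}) the first two receive $u$. The amplifier returns $2u$.
\item \textbf{Sum}, $(u,v)\mapsto2(u+v)$. Two in-links and an amplifier meet at a node. The first in-link receives $u$. The second sees $(v,0\,|\,u,0)$ and receives $u+v$. The amplifier returns $2(u+v)$.
\item \textbf{Cut}, $(u,v)\mapsto2(u-2v)^+$. The signal $v$ enters a chain of two links with initial offsets $0,2M$ and a leg of offset $2M$. The end of this chain, the in-link of $u$ and an amplifier meet at a node. The first link of the chain receives $2v$ by (\ref{II}). The second sees $(2v,2M\,|\,0,0)$ and receives $-2v$. The in-link of $u$ receives $(u-2v)^+$ by (\ref{I}). The amplifier returns $2(u-2v)^+$.
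\end{itemize}

\medskip\noindent\textbf{3. Make the graph programmable.}
We use a switching network, as in the theory of universal circuits \cite{Valiant}. For $p=2^k$, the Bene\v s network is a directed graph with $2k+1$ levels of $p$ vertices and with in- and out-degrees at most two. Every bijection from its first level to its last is realized by vertex-disjoint paths \cite{Benes}.

Replace each of its vertices by two nodes joined by a link, one node for the incoming edges and one for the outgoing edges. Attach out-links of gates to the first level and in-links to the last, and add legs to make all nodes trivalent. We call the result a \emph{switchboard}. Its nodes are blank, and every partial matching of out-links with in-links is realized by wires without common nodes. We select the matching by updating only the links of those wires.

Put $r=\lceil\log_2 2W\rceil$, and let $B$ be the least power of two exceeding $\beta+2r$. A \emph{multiplier} is built as follows. A sequence of $B$ Forks, each fed by the second output of the previous one, turns $u$ into $u,2u,\dots,2^{B-1}u$. For each $i$, a switchboard with $p=2$ passes on either $2^iu$ or the output of a Source of $0$. A complete binary tree of Sums adds the $B$ results, with gain $B$. The multiplier thus computes $u\mapsto B\omega u$, where the integer $0\le\omega<2^B$ is selected by the choice of updates. It has $O(B)$ links.

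The graph $\Gamma$ consists of $5W$ copies each of the Fork, the Sum, the Cut, the multiplier and the Source of $0$, together with Sources of $\lfloor\lambda x_1\rfloor,\dots,\lfloor\lambda x_n\rfloor$ and $\lambda$, and two Readouts. All their out-links and in-links are attached to one switchboard with $p=O(W)$. Hence $E=O(WB+W\log W)=O(W(\beta+\log W))$. The initial colouring has the form (\ref{enc}). It is admissible because all its spins lie between $6M$ and $8M$.

\medskip\noindent\textbf{4. Feed forward.}
Let $F\in\mathcal N(n,L,W,\beta)$. Add a neuron of constant value $1$ to each of the layers $0,\dots,L-1$, each feeding the next with weight $1$. The biases then become weights, and there are at most $2W$ edges. Delete, repeatedly, the hidden neurons without incoming edges, since they vanish identically.

Put $g=4^{r+1}B$. We arrange by induction that a neuron of layer $\ell<L$, whose value at the input $x^\lambda$ is $h\ge0$, is represented by the signal $g^\ell\lambda h$. For $\ell=0$ the Sources provide these signals.

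Distribute each signal of layer $\ell$ to its outgoing edges through a tree of Forks of depth at most $r$. A given edge receives it multiplied by some $2^\alpha$, with $0\le\alpha\le r$. Place a multiplier on each edge. At each neuron of layer $\ell+1$, collect the edges of positive weight in one tree of Sums and those of negative weight in another, both of depth at most $r$. An empty tree is replaced by a Source of $0$. In its tree, a given edge is multiplied by some $2^\gamma$, with $0\le\gamma\le r$. For an edge of weight $w$, select
\[
\omega=|w|\,2^{2r-\alpha-\gamma}<2^B .
\]
The outputs $P_+$ and $P_-$ of the two trees then satisfy
\[
P_+-P_-=\tfrac14\,g^{\ell+1}\lambda\sum w\,h ,
\]
where the sum runs over the incoming edges. At a hidden neuron, double $P_+$ with a Fork and apply a Cut to $(2P_+,P_-)$. The result is $4(P_+-P_-)^+$, which completes the induction. At the output neuron, send $P_\pm$ to the Readouts. With $G=g^L/4$ we obtain $j_+-j_-=G\lambda F(x^\lambda)$. At most $4W$ Forks, $2W$ Sums, $2W$ Cuts, $2W$ multipliers and $4W+2$ Sources of $0$ are used, so $\Gamma$ contains enough gates.

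Any path through this circuit meets $O(L(\beta+\log W))$ gates, and each gate enlarges signals by a factor of at most $4$. Some $\mu=2^{O(L(\beta+\log W))}$, with $\mu\ge100$ and independent of $F$, therefore keeps all signals below $M/100$.

Update each gate after the wires entering it, and each wire after the gate it leaves. This orders any two updates that share a node, and the others can be performed in parallel. Each layer of the DNN requires $O(r)$ successive crossings of the main switchboard and one crossing of a multiplier. Hence $D=O(L(\beta+\log^2W))$, while $N\le3E$. This proves Theorem~\ref{th:univ}.\hfill$\square$

\medskip
The three moves of Step 1 cannot all respect a single embedding of the graph in a surface. Corollary~\ref{cor} remains true for moves on the sphere, so that $\C\subset S^2\times[0,1]$, if the input spins may be integer affine functions of $\lambda$ and $\lfloor\lambda x\rfloor$. To see this, take a chain of offset $0$ whose legs lie on one side and have offsets $y_1,\dots,y_k$. By (\ref{ptolemy}), the planar move between the first two legs joins them to a link of offset $\max(y_1,y_2)$, which takes their place along the chain. Iteration gives $\max_iy_i$. By induction from $(u-v)^+=\max(u,v)-v$, a ReLU network is a difference of two maxima of affine functions \cite{ZNL}, so two chains suffice. This variant places the weights in the boundary, and it has no polynomial bound on its size.

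\subsection{The size of the 2-complex}

The next lemma adapts the short encodings of Sleator, Tarjan and Thurston \cite{STT}.

\begin{lemma}\label{lem:count}
For a fixed input graph with $E$ links and a fixed $0<q<1$, the layered 2-complexes with at most $N$ vertices define at most $3^{E+5N}$ pairs $(\Z_\C,\Phi_\C)$.
\end{lemma}

\begin{proof}
Each move consumes two nodes and creates two. Moves on disjoint pairs of nodes commute, so we may perform every move in the earliest possible layer. A move of layer $k+1$ then acts on a link incident to a node created in layer $k$, and there are at most $5N_k$ such links. For each candidate link, in a fixed order, record one of three symbols: no move, or one of the two moves. The first layer has $E$ candidates. The resulting string has length at most $E+5N$ and is decoded layer by layer. Padding it to this length gives the bound.
\end{proof}

\begin{theorem}\label{th:size}
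Let $0<q<1$ and $W=3p$, with $p\ge2$. Suppose that one input graph with $E$ links and one encoding yield every $F\in\mathcal N(2p,2,W,\beta)$ as a semi-classical limit, using at most $N$ vertices. Then $E+N=\Omega(W(\beta+\log W))$, even if the output links and the gain depend on $F$.
\end{theorem}

\begin{proof}
Consider $F(x)=\sum_{i=1}^pw_i\,(x_i-x_{p+\pi(i)})^+$, where $\pi$ is a permutation, $w_1=1$ and $1\le w_i\le2^\beta$. The value of $F$ at the $i$-th unit vector is $w_i$. Its value at the sum of the $i$-th and $(p+k)$-th unit vectors vanishes exactly when $k=\pi(i)$. No two of these functions are therefore proportional. Lemma~\ref{lem:count} and (\ref{F}) give $E^2\,3^{E+5N}\ge p!\,2^{\beta(p-1)}$, and we take logarithms.
\end{proof}

\subsection{Deep networks in the SU$(2)$ heat-kernel model}

We now set $q=1$. Lemma~\ref{lem:6j} no longer applies, and the nonlinearity comes instead from the triangle inequalities.

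\begin{theorem}\label{th:heat}
For all $n,L,W,\beta$ there are a graph $\Gamma$ in an oriented surface $\Sigma$, an encoding, two output links and a gain, with the following property. For every $F\in\mathcal N(n,L,W,\beta)$ there are a layered 2-complex $\C\subset\Sigma\times[0,1]$ and times $t_k>0$ such that, in the heat-kernel model,
\[
\Pr\big(Y_\lambda(x)=F(x^\lambda)\big)\ge1-e^{-\lambda}
\qquad\text{for all }x\in[0,1]^n\text{ and }\lambda\ge1 .
\]
The numbers $E$, $k_l$, $N$ and $D$ obey the bounds of Theorem~\ref{th:univ}. The times depend only on $N$ and $\max_lk_l$.
\end{theorem}

Number the moves from $1$ to $N$. The \emph{lowest history} assigns to each move, in turn, the smallest admissible spin $f_k^*=\max(|a-d|,|b-c|)$. Let $j^*$ be its final colouring.

\begin{lemma}\label{lem:low}
Given $N$ and $A\ge1$, there are times $t_1,\dots,t_N$ with the following property. If the input spins are at most $A\lambda$ and every $f_k^*\ge\lambda$, then the output colouring equals $j^*$ with probability at least $1-e^{-\lambda}$.
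\end{lemma}

\begin{proof}
All spins of the lowest history are at most $A\lambda$. In an arbitrary history, let $s_k\ge0$ be the excess of $f_k$ over the smallest spin allowed at that point of that history. The integers $s_k$ determine the history. Its maximum distance $\epsilon_k$ from the lowest history after $k$ moves obeys $\epsilon_k\le2\epsilon_{k-1}+s_k$, with $\epsilon_0=0$. Hence
\[
f_k-f_k^*\ge s_k-2\epsilon_{k-1}\ge s_k-2^N\sum_{i<k}s_i .
\]
Put $\Lambda=2^{N+1}A$. By convexity, and since $\lambda\le f_k^*+\frac12\le2A\lambda$,
\[
\tfrac12f_k(f_k+1)-\tfrac12f_k^*(f_k^*+1)\ge(f_k^*+\tfrac12)(f_k-f_k^*)
\ge\lambda\Big(s_k-\Lambda\sum_{i<k}s_i\Big).
\]
Choose $t_k=T(1+\Lambda)^{N-k}$ with $T\ge1$, so that $t_i-\Lambda\sum_{k>i}t_k=T$ for all $i$. The heat-kernel weight of the history is then at most $e^{-T\lambda\sum_ks_k}$ times that of the lowest history.

Every factor (\ref{U}) has modulus at most $1$. By (\ref{extreme}) in the Appendix, those of the lowest history have modulus at least $6^{-6A\lambda}$. The output state is therefore proportional to $|j^*\rangle+\eta$, where
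\[
\|\eta\|\le6^{6AN\lambda}\sum_{s\neq0}e^{-T\lambda\sum_ks_k}
\le N2^N\,6^{6AN\lambda}e^{-T\lambda}.
\]
For $T$ large in terms of $N$ and $A$, this is at most $e^{-\lambda}/2$ for all $\lambda\ge1$. The probability of an outcome other than $j^*$ is at most $\|\eta\|^2/(1-\|\eta\|)^2\le e^{-\lambda}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:heat}]
An update now consists of a move followed by the inverse move. For any embedding of the graph in an oriented surface, one of the two moves on a link respects the embedding, and we choose that one. Along the lowest history the update is
\begin{equation}\label{relax}
e\ \longmapsto\ \max(|a-b|,|c-d|).
\end{equation}
We rebuild the gates of Step 2 for this rule. In this proof, spins and signals are measured in units of $M$, with no offset. Links start at $6$ unless we say otherwise. A signal $u$, with $|u|\le1/50$, is held by an out-link as the spin $3+u$. The interior links of a wire, which are odd in number, receive $3-u,\,3+u,\dots,\,3-u$. An in-link thus has upstream pair $(3-u,6)$, with difference $3+u$.
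\begin{itemize}
\item \textbf{Source} and \textbf{Readout}. The two legs have spins $9+u,\,6$ and $6,\,6$, respectively. In both cases the link receives $3+u$.
\item \textbf{Minus}. A chain of two links has a leg of spin $6$. The links receive $3+u$ and $3-u$.
\item \textbf{Rectifier}. A chain of three links has two legs of spin $9$. The links receive $\max(3+u,3)=3+u^+$, then $6-u^+$, then $3+u^+$.
\item \textbf{Fork}. The in-link meets two chains of two links. The first has initial spins $6,6$ and a leg $8$. The second has initial spins $8,6$ and a leg $5$. The in-link receives $\max(3+u,2)=3+u$. The first chain receives $\max(5-u,2)=5-u$ and then $3+u$. The second, whose upstream pair is now $(3+u,5-u)$, receives $\max(2-2u,1)=2-2u$ and then $3+2u$.
\item \textbf{Plus}. The in-link of $u$ meets an incoming chain of two links with a leg $8$, which is fed by $v$, and an outgoing chain of two links with a leg $5$. The in-link of $u$ receives $3+u$. The incoming chain receives $\max(3+v,2)=3+v$ and then $\max(5-v,3-u)=5-v$. The outgoing chain receives $\max(2-u-v,1)=2-u-v$ and then $3+u+v$.
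\end{itemize}
The last four gates compute $-u$, $u^+$, $(u,2u)$ and $u+v$. Joining a bounded number of them by wires gives the Sum and the Cut, with intermediate signals of modulus at most $1/50$. Steps 3 and 4 now apply to these gates, and the lowest history ends with $j_+-j_-=G\lambda F(x^\lambda)$. The initial colouring is admissible because all its spins lie between $5$ and $10$.

It remains to check that $f_k^*\ge\lambda$. The second move of each update produces a spin larger than $1$, as listed above. The first move produces
\[
\max(|a-d|,|b-c|)\ge\tfrac12\max\Big(\big|\,|a-b|-|c-d|\,\big|,\ |a+b-c-d|\Big),
\]
and the right-hand side is the same for both possible moves. The two arguments of (\ref{relax}) differ by at least $1/2$ in every update except the first one of the Rectifier. In that update $a+b=9-u$ and $c+d=15$. Restoring units, $f_k^*\ge M/4\ge\lambda$ in all cases, and Lemma~\ref{lem:low} applies with $A=1+\max_lk_l$.
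\end{proof}

\section{A dictionary for deep networks}

For the topological model, our results add the following entries to the dictionary of \cite{source}.
\begin{itemize}
\item Neuron:\\
A vertex of the 2-complex. Its pre-activation $a+c-b-d$ compares two pairs of opposite spins of the $6j$-symbol.
\item Weights and architecture:\\
The way the vertices are glued. The state sum has no trainable continuous parameter.
\item Model capacity:\\
The size $E+N$. By Lemma~\ref{lem:count}, a TQNN with given boundary data stores $O(E+N)$ bits. Theorem~\ref{th:univ}, applied to the networks in the proof of Theorem~\ref{th:size}, attains this order.
\item Numerical precision:\\
The logarithm of the spin. By (\ref{rate}), the TQNN of Theorem~\ref{th:univ} reaches accuracy $\varepsilon$, at fixed $q$ and confidence, with input spins of $O(L(\beta+\log^2W)+\log(1/\varepsilon))$ bits.
\end{itemize}

\section{Generalization in DNN and TQNN}

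It is suggested in \cite{source} that topology prevents a TQNN from memorizing random labels. For layered TQNN of unrestricted size this is not so. A ReLU network with rational weights can fit any labelling of finitely many distinct inputs, and by Corollary~\ref{cor} so can a TQNN. The suggestion does hold once the size is bounded, by the standard Occam argument \cite{Occam}.

Fix $0<q<1$, an input graph with $E$ links, an encoding and any scale $\lambda$. A classifier $h$ consists of an operator $\Z_\C$ and two output links. It predicts $+1$ if $j_+\ge j_-$, and $-1$ otherwise. Let $N(h)$ be the least number of vertices of a layered 2-complex with that operator. This number is invariant under the topological moves of Section~\ref{sec:tqnn}. Let $\mathcal R(h)$ be the probability of a wrong prediction on a fresh example. Let $\widehat{\mathcal R}(h)$ be the average probability of a wrong prediction on $m$ training examples, drawn independently from the same distribution.

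\begin{theorem}
With probability at least $1-\delta$ over the training set, all classifiers satisfy
\[
|\mathcal R(h)-\widehat{\mathcal R}(h)|\le\sqrt{\frac{7(E+N(h))+\log(1/\delta)}{2m}} .
\]
If the labels are fair coin tosses independent of the inputs, then on the same event $\widehat{\mathcal R}(h)\le1/4$ implies $7(E+N(h))\ge m/8-\log(1/\delta)$.
\end{theorem}

\begin{proof}
For a fixed $h$, Hoeffding's inequality bounds the probability of a gap larger than $\varepsilon$ by $2e^{-2m\varepsilon^2}$. By Lemma~\ref{lem:count} there are at most $E^23^{E+5N}$ classifiers with $N(h)=N$. Allot to each the failure probability $\delta/(2^{N+1}E^23^{E+5N})$, take a union bound, and use $\log(2^{N+2}E^23^{E+5N})\le7(E+N)$. For random labels, $\mathcal R(h)=1/2$.
\end{proof}

The bound is independent of $\lambda$, and hence of the dimension of the space of states that the TQNN explores. It also holds far from the semi-classical regime.

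\section{Conclusions}

We have proved the proposal of \cite{source}, that DNN are semi-classical limits of TQNN, for ReLU networks of every depth. It holds both in the SU$(2)$ heat-kernel model and in a unitary topological model. In the latter the converse holds as well, and both the rate in the spin and the size of the 2-complex have optimal order.

The following questions remain open:
\begin{itemize}
\item[1.] The converse is proved for layered 2-complexes and real $0<q<1$. The limits of general 2-complexes, and those at roots of unity, are not determined here.
\item[2.] The efficient unitary construction uses abstract 2-complexes, while the efficient construction inside a 3-manifold uses heat kernels. We do not know whether a unitary construction of polynomial size exists inside a 3-manifold.
\item[3.] Our theorems concern the functions that the networks compute. Whether gradient descent is itself the limit of a quantum learning rule is a separate problem.
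\end{itemize}

\appendix

\section{Estimates for the $6j$-symbol}

Let $S=a+b+c+d+e+f$, and let $T_1,\dots,T_4$ be the sums of the triples $(a,b,e)$, $(c,d,e)$, $(a,d,f)$, $(b,c,f)$. Put $C_1=e+f$, $C_2=a+c$, $C_3=b+d$ and $Q_k=S-C_k$. Then $\sum_iT_i=\sum_kQ_k=2S$. The Racah formula \cite{KR} is
\begin{equation}\label{racah}
\begin{Bmatrix}a&b&e\\ c&d&f\end{Bmatrix}_q
=\prod_{\text{triples}}\nabla\ \times\sum_{z=\max T_i}^{\min Q_k}
\frac{(-1)^z\,[z+1]!}{\prod_i[z-T_i]!\,\prod_k[Q_k-z]!},
\end{equation}
where
\[
\nabla(a,b,e)^2=\frac{[a+b-e]!\,[a-b+e]!\,[-a+b+e]!}{[a+b+e+1]!}.
\]
The twelve integers in the numerators of the four factors $\nabla^2$ are the differences $Q_k-T_i$.

\subsection{Proof of Lemma~\ref{lem:6j}}

We follow \cite{FKB}. Write $[k]!=\rho^kq^{-k^2/2}\pi_k$, where $\rho=q^{1/2}/(1-q^2)$ and $\pi_k=\prod_{i=1}^k(1-q^{2i})$. We have $0<\pi_\infty\le\pi_k\le1$. In each term of (\ref{racah}), prefactor included, the powers of $\rho$ combine to $\rho^{-1}$ and the factors $\pi_k$ contribute at most $\pi_\infty^{-9}$. Moreover $\sqrt{[2e+1][2f+1]}\le q^{-C_1}/(1-q^2)$. The contribution of the term $z$ to $U_{fe}$ thus has modulus at most $\pi_\infty^{-9}q^{X}$, with
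\[
X=-\tfrac12-C_1-\tfrac14\sum_{i,k}(Q_k-T_i)^2+\tfrac14\sum_i(T_i+1)^2
-\tfrac12(z+1)^2+\tfrac12\sum_i(z-T_i)^2+\tfrac12\sum_k(Q_k-z)^2 .
\]
On expanding, the terms in $\sum_iT_i^2$ cancel, and
\[
X=3z^2-4Sz+2S^2-\tfrac12\sum_kQ_k^2+S-z-C_1
=\sum_{k<l}(y-C_k)(y-C_l)+y-C_1,
\]
where $y=S-z$. In the range of summation, $y=\max_kC_k+\nu$ with $\nu\ge0$, so every $y-C_k$ is non-negative. Recall that $s=C_1-\max(C_2,C_3)$. If $s\le0$, then $y-C_1=\nu+|s|$. If $s>0$, then $y-C_1=\nu$ and $(y-C_2)(y-C_3)\ge s^2\ge s$. In both cases $X\ge\nu+|s|$. Summing over $\nu$ proves the lemma with $C_q=\pi_\infty^{-9}/(1-q)$.

\subsection{The smallest admissible spin at $q=1$}

If $f=\max(|a-d|,|b-c|)$, then one of the differences $Q_k-T_i$ vanishes, and the sum in (\ref{racah}) has exactly one term. The seven integers in its denominator add up to $z$. Its modulus is therefore $z+1$ times a multinomial coefficient, and is at least $1$. For a triple with sum $T_i$, the three integers in the numerator of $\nabla^2$ add up to $T_i$, so $\nabla^{-2}\le(T_i+1)3^{T_i}\le6^{T_i}$. Since $\sum_iT_i=2S$,
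\begin{equation}\label{extreme}
|U_{fe}|\ge6^{-S}.
\end{equation}

\end{document}
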